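\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\Large \bf A Short Proof for Connectivity Preserving \\[1mm]
Hamiltonian Cycles in Dirac Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract:}
Hasunuma proved that a $k$-connected graph with $n$ vertices and minimum degree
at least $\frac{n}{2}$ stays $k$-connected after the edges of a suitable
Hamiltonian cycle are deleted, once $n$ exceeds a bound linear in $k$.
We deduce this for $n \geq 6k+7$ from the theorems of Menger and P\'{o}sa in
half a page. The new step is a count of the neighbors of two vertices, which
replaces the structural analysis of the remaining graph in earlier proofs.
Combined with a greedy construction, the count also gives Hasunuma's results on
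$\ell$ edge-disjoint Hamiltonian cycles. Here it lowers the required order from
$O(k\ell)$ to $O(k+\ell)$, as Hasunuma asked.

\section{Introduction}

All graphs considered here are finite and simple.
We write $\delta(G)$, $\Delta(G)$ and $\kappa(G)$ for the minimum degree, the
maximum degree and the connectivity of a graph $G$.
The closed neighborhood $N_G[v]$ consists of the vertex $v$ and its neighbors,
and $\langle X \rangle_G$ is the subgraph induced by a vertex set $X$.
For disjoint vertex sets $X$ and $Y$, an {\it $X$--$Y$ edge} has one end in
each of them.
A subgraph $R$ of $G$ is {\it $k$-removable} if the graph $G-E(R)$, which keeps
all the vertices of $G$, is $k$-connected.
A family of cycles is $k$-removable if its union is.

Removable cycles go back to a theorem of Mader from 1974.

\begin{theorem} {\rm (Mader \cite{M})}
If $G$ is $k$-connected and $\delta(G) \geq k+2$, then some cycle of $G$ is
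$k$-removable.
\end{theorem}

To ask for a removable Hamiltonian cycle, one needs a hypothesis that forces
Hamiltonicity. A {\it Dirac graph} is a graph with $n \geq 3$ vertices and
minimum degree at least $\frac{n}{2}$.
The two basic facts about these graphs date from 1952 and 1971.

\begin{theorem} {\rm (Dirac \cite{D})} \label{D}
Dirac graphs are Hamiltonian.
\end{theorem}

\begin{theorem} {\rm (Nash-Williams \cite{N})} \label{N}
If $\ell \geq 2$, then a Dirac graph with at least $\frac{224\ell}{5}-10$
vertices has $\ell$ edge-disjoint Hamiltonian cycles.
\end{theorem}

In 2023, Hasunuma obtained removable versions of both theorems.
We quote the bounds of the preprint, writing $\varepsilon_2 = 2$ and
$\varepsilon_k = 0$ for $k \geq 3$.

\begin{theorem} {\rm (Hasunuma \cite{H})} \label{H}
Let $k \geq 2$ and $\ell \geq 1$. A $k$-connected Dirac graph $G$ of order $n$
has a $k$-removable family of $\ell$ edge-disjoint Hamiltonian cycles in each
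of the following cases:
\begin{enumerate}
\item[{\rm (i)}] $\ell = 1$ and $n \geq 6k+10+\varepsilon_k$;
\item[{\rm (ii)}] $\ell \geq 2$ and $n$ is at least each of
$k\ell+\max\{k\ell,6\ell+2\}+3k+2\ell-6$, \ $6k+20\ell-10+\varepsilon_k$ \ and
\ $\frac{224\ell}{5}-10$;
\item[{\rm (iii)}] $\kappa(G) = k$ and
$n \geq \max\{2k\ell+k-2\ell+1,\ 6k+8\ell-6+\varepsilon_k\}$.
\end{enumerate}
\end{theorem}

Part (i) is the main theorem of \cite{H}. Its proof begins with an arbitrary
Hamiltonian cycle. If that cycle is not removable, its deletion exposes a small
cut. One then reserves $k$ disjoint paths across the cut and constructs a second
cycle avoiding them.

In 2026, Teng and Tian \cite{TT} and Yang \cite{Y} followed this plan for
spanning paths and path systems with prescribed ends, under minimum degree
conditions above $\frac{n}{2}$. They shortened the construction by applying a
P\'{o}sa-type condition to the whole graph minus the edges of the reserved paths.
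Their method carries over to cycles, and it is the simplest earlier route to
part (i) known to us.
In all three papers, connectivity is verified by rebuilding the remaining graph.
One shows that the cut leaves exactly two components, that each of them stays
highly connected (by the theorem of Chartrand and Harary \cite{CH} or its
proof), that the reserved paths join them, and that the vertices of the cut can
be attached.

We keep Hasunuma's reserved paths and the use of P\'{o}sa's condition from
\cite{TT,Y}, and we show that none of this rebuilding is needed.
The two ends of a reserved path are together adjacent to almost all vertices.
A second small cut would miss one of the paths, and no room would be left for
the side of that cut not containing the path.
This is an approximate form of the familiar fact that $k$ disjoint connected
dominating sets force $k$-connectivity.
It gives Theorem \ref{H}(i) with a slightly smaller bound.

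\begin{theorem} \label{one}
Let $k \geq 2$. A $k$-connected Dirac graph of order $n \geq 6k+7$ has a
$k$-removable Hamiltonian cycle.
\end{theorem}

With a greedy construction in place of P\'{o}sa's theorem, the same count
handles several cycles.

\begin{theorem} \label{many}
Let $k \geq 2$ and $\ell \geq 1$, and let $G$ be a $k$-connected Dirac graph of
order $n \geq 4k+20\ell-8$. If $G$ has $\ell$ edge-disjoint Hamiltonian cycles,
then it has a $k$-removable family of $\ell$ edge-disjoint Hamiltonian cycles.
\end{theorem}

For $\ell = 1$ this says that $n \geq 4k+12$ also suffices in Theorem \ref{one}.
For $\ell \geq 2$, Theorem \ref{N} yields the next statement. It contains
Theorem \ref{H}(ii), and it answers the question in the last section of
\cite{H} of whether order $O(k+\ell)$ is enough.

\begin{corollary} \label{cor}
Let $k,\ell \geq 2$. A $k$-connected Dirac graph of order
$n \geq \max\{4k+20\ell-8,\ \frac{224\ell}{5}-10\}$ has a $k$-removable family
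of $\ell$ edge-disjoint Hamiltonian cycles.
\end{corollary}

Our last result contains Theorem \ref{H}(iii).

\begin{theorem} \label{exact}
Let $k \geq 2$ and $\ell \geq 1$. A Dirac graph $G$ with $\kappa(G) = k$ and
order $n \geq 4k+8\ell$ has a $k$-removable family of $\ell$ edge-disjoint
Hamiltonian cycles.
\end{theorem}

Section 2 recalls the two classical tools, and Section 3 proves
Theorem \ref{one}. The extensions to several cycles are proved in Section 4,
and Section 5 collects some remarks. No result of \cite{H}, \cite{TT} or
\cite{Y} is used in the proofs.

\section{Hamiltonian Cycles Avoiding Disjoint Paths}

We use Menger's theorem of 1927 in its form for two sets.

\begin{theorem} {\rm (Menger \cite{Me})} \label{Me}
Let $A$ and $B$ be disjoint sets of at least $k$ vertices each in a
$k$-connected graph. Then there are $k$ vertex-disjoint paths from $A$ to $B$
with no internal vertex in $A \cup B$.
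\end{theorem}

P\'{o}sa's theorem of 1962 allows some vertices to violate Dirac's condition.

\begin{theorem} {\rm (P\'{o}sa \cite{P})} \label{P}
A graph with $n \geq 3$ vertices is Hamiltonian if, for each positive integer
$j < \frac{n}{2}$, it has fewer than $j$ vertices of degree at most $j$.
\end{theorem}

The following consequence is the step borrowed from \cite{TT,Y}.

\begin{lemma} \label{avoid}
Let $G$ be a Dirac graph of order $n$, and let $F$ be a subgraph with
$\Delta(F) \leq 2$ and $|V(F)| < \frac{n}{2}-2$. Then $G-E(F)$ is Hamiltonian.
\end{lemma}

\noindent {\bf Proof:}
Let $1 \leq j < \frac{n}{2}$. All vertices of degree at most $j$ in $G-E(F)$
belong to $F$. If there is such a vertex, then
$j \geq \frac{n}{2}-2 > |V(F)|$. So Theorem \ref{P} applies.
\hfill $\blacksquare$

\section{Proof of Theorem \ref{one}}

Suppose that no Hamiltonian cycle of $G$ is $k$-removable.
Then each Hamiltonian cycle $H$ has a {\it cut}, by which we mean a partition
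$(A,W,B)$ of $V(G)$ such that $A,B \neq \emptyset$, $|W| \leq k-1$, and all
$A$--$B$ edges of $G$ lie on $H$.
In $G-E(H)$, every closed neighborhood has at least $\frac{n}{2}-1$ vertices.
It is contained in $A \cup W$ for a vertex of $A$, and in $B \cup W$ for a
vertex of $B$. Hence every cut satisfies
\begin{equation} \label{side}
|A|,\ |B| \ \geq\ \frac{n}{2}-k.
\end{equation}

Fix a Hamiltonian cycle $H$, given by Theorem \ref{D}, and a cut $(A,W,B)$ of
$H$. Since $\frac{n}{2}-k \geq k$, Theorem \ref{Me} gives $k$ vertex-disjoint
paths from $A$ to $B$ whose internal vertices lie in $W$. Together they have at
most $3k-1 < \frac{n}{2}-2$ vertices. By Lemma \ref{avoid}, some Hamiltonian
cycle $H'$ uses none of their edges. Let $(A',W',B')$ be a cut of $H'$.

One of the $k$ paths misses $W'$. It has no edge of $H'$, so it lies within
$A'$ or within $B'$, say within $A'$. Let $a \in A$ and $b \in B$ be its ends.
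Their closed neighborhoods in $G-E(H)$ meet only in $W$, so the union $U$ of
these two sets satisfies
$$|U| \ \geq\ 2\left(\frac{n}{2}-1\right)-(k-1) \ =\ n-k-1.$$
Every edge from $a$ or $b$ to $B'$ lies on $H'$, so $|U \cap B'| \leq 4$.
Applying (\ref{side}) to the cut of $H'$, we get
\begin{equation} \label{count}
\frac{n}{2}-k \ \leq\ |B'| \ \leq\ (n-|U|)+4 \ \leq\ k+5.
\end{equation}
Thus $n \leq 4k+10 < 6k+7$, a contradiction.
\hfill $\blacksquare$

\section{Proofs of Theorems \ref{many} and \ref{exact}}

A graph is {\it Hamiltonian-connected} if any two distinct vertices are the
ends of a Hamiltonian path. We need the counterpart of Theorem \ref{P} for this
property, proved in 1969.

\begin{theorem} {\rm (Chartrand, Kapoor, Kronk \cite{CKK})} \label{CKK}
A graph with $m \geq 4$ vertices is Hamiltonian-connected if, for each integer
$j$ with $2 \leq j \leq \frac{m}{2}$, it has at most $j-2$ vertices of degree
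at most $j$.
\end{theorem}

A {\it $(w,p)$-split} of $G$ is a partition $(A,W,B)$ of $V(G)$ such that
$A,B \neq \emptyset$, $|W| \leq w$, and no vertex is incident with more than
$p$ of the $A$--$B$ edges.
If $G$ has more than $k$ vertices and a subgraph $R$ with $\Delta(R) \leq p$ is
not $k$-removable, then $G$ has a $(k-1,p)$-split whose $A$--$B$ edges all
belong to $R$. For splits, (\ref{side}) and (\ref{count}) take the following
form.

\begin{lemma} \label{split}
Let $(A,W,B)$ be a $(w,p)$-split of a Dirac graph $G$ of order $n$.
\begin{enumerate}
\item[{\rm (i)}] $|A|,\ |B| \geq \frac{n}{2}+1-p-w$.
\item[{\rm (ii)}] If $(A',W',B')$ is a $(w',p')$-split of $G$ and $A$ meets both
$A'$ and $B'$, then $n \leq 2w+2w'+6p+4p'-6$.
\end{enumerate}
\end{lemma}

\noindent {\bf Proof:}
For $x \in A$, the set $N_G[x] \setminus B$ has at least $\frac{n}{2}+1-p$
vertices and lies in $A \cup W$. This and symmetry give (i).

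For (ii), take $x \in A \cap A'$ and $y \in A \cap B'$.
The sets $N_G[x] \setminus B'$ and $N_G[y] \setminus A'$ have at least
$\frac{n}{2}+1-p'$ vertices each and meet only in $W'$. Their union therefore
misses at most $2p'+w'-2$ vertices of $G$, and it contains at most $2p$
vertices of $B$. Hence
$\frac{n}{2}+1-p-w \leq |B| \leq 2p+2p'+w'-2$.
\hfill $\blacksquare$

\bigskip

Both theorems will follow from the next one.
As in \cite{H}, each cycle is assembled from two paths supplied by
Theorem \ref{CKK}. The difference is that we distribute all of $W$ between the
two sides. The connecting edges can then be chosen greedily, with no need for
the decomposition into pairs of edges or the case analysis of \cite{H}.
The distribution is found by a vertex-moving argument of the kind that is
standard for partitions with degree constraints; see, e.g., \cite{S}.

\begin{theorem} \label{general}
Let $k \geq 2$, $\ell \geq 1$, $p \geq 0$ and $w \geq k-1$ be integers.
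Let $G$ be a $k$-connected Dirac graph with a $(w,p)$-split, whose order $n$
satisfies
\begin{equation} \label{order}
n \geq 4w+6p+8\ell-4 \quad \mbox{and} \quad n \geq 2w+8\ell+4.
\end{equation}
Then $G$ has a $k$-removable family of $\ell$ edge-disjoint Hamiltonian cycles.
\end{theorem}

\noindent {\bf Proof:}
Let $(A,W,B)$ be the split. Lemma \ref{split}(i) and (\ref{order}) give
\begin{equation} \label{large}
|A|,\ |B| \ \geq\ w+4\ell-1 \ \geq\ k+2\ell.
\end{equation}
Let $F$ be the union of $k$ paths from $A$ to $B$ as in Theorem \ref{Me}, and
put $G_0 = G-E(F)$.

\medskip

\noindent {\bf Claim 1.}\
Every subgraph $R$ of $G_0$ with $\Delta(R) \leq 2\ell$ is $k$-removable in $G$.

\medskip

\noindent {\bf Proof of Claim 1:}
Otherwise $G$ has a $(k-1,2\ell)$-split $(A',W',B')$ whose $A'$--$B'$ edges
belong to $R$. One of the $k$ paths misses $W'$ and so lies within $A'$, say.
Thus both $A$ and $B$ meet $A'$.
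By Lemma \ref{split}(i) and (\ref{order}),
$|B'| \geq \frac{n}{2}+2-2\ell-k > w$.
So $B'$ meets $A$ or $B$, and by symmetry we may assume that it meets $A$.
Now Lemma \ref{split}(ii) gives $n \leq 2w+2(k-1)+6p+8\ell-6$, contrary to
(\ref{order}).
$\Box$

\medskip

It remains to find $\ell$ edge-disjoint Hamiltonian cycles in $G_0$.
For a partition of $W$ into possibly empty sets $W_1$ and $W_2$, put
$X = A \cup W_1$ and $Y = B \cup W_2$, and let $e(X,Y)$ count the $X$--$Y$ edges
of $G_0$. Fix a partition minimizing $e(X,Y)-|W_1||W_2|$.

We choose the cycles one at a time, each with exactly two $X$--$Y$ edges.
Suppose that at most $\ell-1$ have been chosen. Let $R$ be their union and put
$G_1 = G_0-E(R)$.

\medskip

\noindent {\bf Claim 2.}\
Both $\langle X \rangle_{G_1}$ and $\langle Y \rangle_{G_1}$ are
Hamiltonian-connected.

\medskip

\noindent {\bf Proof of Claim 2:}
By symmetry it suffices to treat $X$. Note that $|X| \geq 4$ by (\ref{large}).
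A vertex of $A$ is incident with at most one edge of $F$ and at most $2\ell-2$
edges of $R$. So its degree in $\langle X \rangle_{G_1}$ is at least
$d = \frac{n}{2}-p-|W_2|-2\ell+1$.
Lemma \ref{split}(i), applied to $B$, gives
$|X| \leq \frac{n}{2}-1+p+w-|W_2|$. Since $|W_2| \leq w$, it follows from
(\ref{order}) that
$$2d-|X| \ \geq\ \frac{n}{2}-3p-2w-4\ell+3 \ >\ 0.$$
Thus only vertices of $W_1$ can have degree at most $\frac{|X|}{2}$ in
$\langle X \rangle_{G_1}$.

Let $v \in W_1$ have $s$ neighbors in $X$ and $t$ neighbors in $Y$ in the graph
$G_0$. Moving $v$ to $W_2$ cannot decrease $e(X,Y)-|W_1||W_2|$, so
$s-t \geq |W_1|-|W_2|-1$.
By (\ref{order}), $s+t \geq \frac{n}{2}-2 \geq |W_1|+|W_2|+4\ell$.
Adding these inequalities and rounding up gives $s \geq |W_1|+2\ell$.
Hence $v$ has degree at least $|W_1|+2$ in $\langle X \rangle_{G_1}$.

Consequently, if $\langle X \rangle_{G_1}$ has vertices of degree at most $j$,
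where $j \leq \frac{|X|}{2}$, then their number is at most $|W_1| \leq j-2$.
So Theorem \ref{CKK} applies.
$\Box$

\medskip

\noindent {\bf Claim 3.}\
$G_1$ has two $X$--$Y$ edges with no common end.

\medskip

\noindent {\bf Proof of Claim 3:}
These edges form a bipartite graph. So if the claim fails, one vertex $c$ is
incident with all of them, and we may assume that $c \in Y$.
Call a vertex {\it free} if it is neither in $F$ nor on an $X$--$Y$ edge of $R$.
Each of $A$ and $B$ has at most $k+2\ell-2$ vertices that are not free.
By (\ref{large}), there are free vertices $a \in A$ and
$b \in B \setminus \{c\}$.
Every $X$--$Y$ edge of $G$ at a free vertex belongs to $G_1$. Therefore
$N_G[a] \subseteq X \cup \{c\}$ and $N_G[b] \subseteq Y$, which gives the
contradiction $n+2 \leq |N_G[a]|+|N_G[b]| \leq n+1$.
$\Box$

\medskip

Let $xy$ and $x'y'$ be the edges from Claim 3, with $x,x' \in X$.
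By Claim 2, there are Hamiltonian paths from $x$ to $x'$ in
$\langle X \rangle_{G_1}$ and from $y$ to $y'$ in $\langle Y \rangle_{G_1}$.
With the two edges, they form the next cycle.
After $\ell$ steps, Claim 1 finishes the proof.
\hfill $\blacksquare$

\bigskip

\noindent {\bf Proof of Theorem \ref{many}:}
Take any $\ell$ edge-disjoint Hamiltonian cycles. If their union is not
$k$-removable, then $G$ has a $(k-1,2\ell)$-split.
For $w = k-1$ and $p = 2\ell$, both inequalities in (\ref{order}) follow from
$n \geq 4k+20\ell-8$, so Theorem \ref{general} applies.
\hfill $\blacksquare$

\bigskip

\noindent {\bf Proof of Theorem \ref{exact}:}
Since $n > k+1$, the graph $G$ is not complete, and a minimum vertex cut gives
a $(k,0)$-split. For $w = k$ and $p = 0$, both inequalities in (\ref{order})
follow from $n \geq 4k+8\ell$, so Theorem \ref{general} applies.
\hfill $\blacksquare$

\section{Concluding Remarks}

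Hasunuma derives parts (i) and (ii) of Theorem \ref{H} from a dichotomy
\cite[Theorem 4.3]{H}. For $p,\ell \geq 1$ and $n$ large enough, either all
subgraphs of maximum degree at most $p$ are $k$-removable, or there is a
$k$-removable family of $\ell$ edge-disjoint Hamiltonian cycles.
Theorem \ref{general} with $w = k-1$ proves this under the weaker hypothesis
$n \geq 4k+6p+8\ell-8$.

Teng and Tian \cite{TT} showed that any two vertices of a $k$-connected graph
$G$ are joined by a $k$-removable Hamiltonian path if $k \geq 2$,
$\delta(G) \geq \frac{n+1}{2}$ and $n \geq 6k+6$.
The argument of Section 3 proves this as well, already for $n \geq 6k+4$.
Indeed, Theorem \ref{CKK} supplies both the first path and the second one,
because $3k-1 < \frac{n+1}{2}-3$. Inequality (\ref{count}) then becomes
$\frac{n+1}{2}-k \leq |B'| \leq k+4$, which is impossible.

Finally, let $f(k)$ be the least integer such that all $k$-connected Dirac
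graphs of order at least $f(k)$ have a $k$-removable Hamiltonian cycle.
Deleting the edges of a Hamiltonian cycle from $K_{k+1,k+1}$ leaves a
$(k-1)$-regular graph. Together with Theorems \ref{one} and \ref{many}, this
gives
$$2k+3 \ \leq\ f(k) \ \leq\ \min\{6k+7,\ 4k+12\}.$$
We do not know the asymptotic value of $f(k)/k$.

\end{document}
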